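\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Optimal estimates for differential equations driven by continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the solutions of $dx=f(x)\,dy$ in terms of the truncated variation of
$y$, for coefficients that are bounded or have linear growth. For every
continuous $y$, the bound is optimal up to a universal factor among the drivers
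that oscillate no more than $y$ does. This gives a necessary and sufficient
condition for a priori estimates to exist. For H\"older drivers of order $\beta$,
the best constant in the growth rate is asymptotic to $1/(\pi(2\beta-1))$ as
$\beta\downarrow1/2$. As an application we find the optimal constants in the
Gaussian and lognormal tails of equations driven by a fractional Brownian motion
with $H>1/2$.
\end{abstract}

\section{Introduction}

This paper concerns the size of the solutions of
\begin{equation}\label{eq}
x_t=x_0+\int_0^t f(x_r)\,dy_r,\qquad 0\le t\le T,
\end{equation}
where $y:[0,T]\to\R^m$ is continuous, $f$ maps $\R^d$ into the $d\times m$
matrices, and the integral is a Riemann--Stieltjes integral. Building on Young
\cite{Y1}, Lyons \cite{Ly} solved (\ref{eq}) for drivers of finite $p$-variation,
$p<2$. Suppose that $y$ has H\"older seminorm $K$ of order $\beta>1/2$, and that
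$f'$ is bounded by $A$ and locally H\"older continuous of order greater than
$1/\beta-1$. Improving on Nualart and R\u{a}\c{s}canu \cite{NR}, Hu and Nualart
\cite[Theorem 3.1]{HN} showed that $x$ grows at most like
$C_\beta\|f\|_\infty TA^{1/\beta-1}K^{1/\beta}$ if $f$ is bounded, and like
$\exp(CTK^{1/\beta})$ if $f$ has linear growth.

Later work has mostly changed the way in which $y$ is measured. Estimates in
$p$-variation are in \cite{Da,FV}. Cass, Litterer and Lyons \cite{CLL} and Friz
and Riedel \cite{FR} replaced the norm by the number of intervals in a greedy
partition. \L ochowski \cite{Lo} allowed drivers whose truncated variation is
$O(\delta^{1-p})$, $p<2$. Friz and Seeger \cite{FS} treated the Besov scale,
including the critical spaces $B^{1/2}_{p,q}$, $q\le2<p$. Each of these results
is tied to a scale of spaces chosen in advance.

Our purpose is to find the optimal estimate. Let $V_y(\delta)$ be the infimum of
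the lengths of the paths within uniform distance $\delta$ of $y$. If $f$ is
Lipschitz with constant $A$, we show that the classical estimates for rectifiable
drivers remain true when the length of $y$ is replaced by
\begin{equation}\label{Phi}
\Phi_\delta(y)=V_y(\delta)+k\Big(\delta+A\int_0^\delta V_y(\varepsilon)\,
d\varepsilon\Big).
\end{equation}
Here $\delta>0$ is arbitrary and $k$ is a universal constant. Thus
$|x_t-x_0|\le\|f\|_\infty\Phi_\delta(y)$ in the bounded case, and
\[
a_0+a_1|x_t|\le(a_0+a_1|x_0|)\,e^{a_1\Phi_\delta(y)}
\]
if $|f(u)|\le a_0+a_1|u|$. No H\"older condition is placed on $y$ or on $f'$, and
a bounded $f$ may have any modulus of continuity (Theorem \ref{main}).

These estimates cannot be improved. Take any continuous $y$, and consider the
drivers whose oscillation on each interval is at most that of $y$. Theorem
\ref{opt} shows that the largest displacement they can produce is given by our
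bound, up to a universal factor. H\"older norms, $p$-variations and greedy counts
are all monotone in the oscillations, so every estimate expressed in such terms
follows from ours up to that factor. For Lipschitz $f$, a priori bounds exist in
this class if and only if $\int_0^1V_y(\varepsilon)\,d\varepsilon<\infty$.

In the H\"older setting of \cite{HN} we also identify the constant. The best
coefficient of $TA^{1/\beta-1}K^{1/\beta}$ that is valid in all dimensions is
\[
\frac{1+o(1)}{\pi(2\beta-1)}\qquad\text{as }\beta\downarrow\tfrac12,
\]
both for bounded coefficients and in the exponent for coefficients of linear
growth (Theorem \ref{const}). We do not determine its exact value for a fixed
$\beta$.

Finally we apply the estimates to a fractional Brownian motion with $H>1/2$. For
bounded coefficients, \cite{HN} gives exponential moments of
$\sup_t|X_t|^\gamma$ for $\gamma<2H$. Gaussian tails, with a constant depending on
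the vector fields, were obtained later \cite{BOT,CLL}; see \cite{BGW} for the
present state of the subject and for lower bounds. We obtain the optimal constant,
and its counterpart for linear growth.

Several ideas come from earlier work. Young integrals were estimated through
truncated variation by \L ochowski \cite{Lo}, and through the trimmed tree of a
real path by Picard \cite{Pi}. Proposition \ref{int} is a multiscale summation by
parts like that of \cite[Theorem 1]{Lo}. It avoids the weights $2^j$ which appear
there, and this is what allows it to be optimal. Dini conditions for Stieltjes
integrals go back to \cite{Y2}. The folding in Lemma \ref{fold} is close to a
construction of Freeman \cite{Fr}, and the extremal drivers in Theorem \ref{const}
are helices in the sense of \cite{vNS}.

\section{Truncated variation and Stieltjes integrals}

Vectors carry the Euclidean norm and matrices the operator norm. Paths are
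continuous and intervals are compact. The letter $k$ denotes a universal constant,
which may change from line to line. We write $\osc(x;I)=\sup_{s,t\in I}|x_t-x_s|$,
and $\Var(x;I)$ for the total variation. The \emph{truncated variation} of $x$ is
\[
V_x(\delta;I)=\inf\Big\{\Var(z;I):\ z\text{ a path},\ \sup_I|x-z|\le\delta\Big\},
\qquad\delta>0.
\]
The interval is omitted when $I=[0,T]$. The following facts are immediate.

\begin{itemize}
\item[(V1)] $V_x(\cdot\,;I)$ is finite, nonincreasing and convex, hence
continuous. It is at least $\osc(x;I)-2\delta$, and it vanishes for
$\delta\ge\osc(x;I)$.
\item[(V2)] $\sum_iV_x(\delta;I_i)\le V_x(\delta)$ for nonoverlapping intervals
$I_i$.
\item[(V3)] $V_{x+z}(2\delta)\le V_x(\delta)+V_z(\delta)$ and
$V_{x+z}(\delta)\le V_x(\delta)+\Var(z)$.
\item[(V4)] If $x^n\to x$ uniformly, then $V_x\le\liminf V_{x^n}$.
\item[(V5)] If $x'$ is a polygonal interpolation of $x$, then $V_{x'}\le V_x$
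(interpolate $z$ at the same times).
\end{itemize}

A \emph{modulus} is a continuous, concave, nondecreasing function
$\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. It satisfies
$\omega(\lambda r)\le\lambda\omega(r)$ for $\lambda\ge1$. Put
\[
J_x(\delta;I)=\int_0^\delta V_x(\varepsilon;I)\,d\omega(\varepsilon),\qquad
\cV_\omega=\{x:\ J_x(1)<\infty\},
\]
and write $\cV$ for $\cV_\omega$ when $\omega(r)=r$. Since $V_x$ is nonincreasing,
$\omega(\delta)V_x(\delta)\le J_x(\delta)$. For the same reason,
$\omega_1\le c\,\omega_2$ on $[0,\delta]$ implies
$\int_0^\delta V_x\,d\omega_1\le c\int_0^\delta V_x\,d\omega_2$. It follows that
$\cV_\omega$ is a vector space, that it is contained in $\cV$, and that it does
not change when $\omega$ is replaced by $a\omega(b\,\cdot)$, $a,b>0$.

Given $\delta>0$, set $\omega_j=2^{-j}\omega(\delta)$ and $\delta_0=\delta$. For
$j\ge1$ let $\delta_j$ be the least number with $\omega(\delta_j)=\omega_j$. By
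concavity $\delta_{j+1}\le\delta_j/2$. Comparing sums with integrals gives, for
$\lambda\ge1$ and $n\ge0$,
\begin{equation}\label{sums}
\sum_{j\ge0}\omega_jV_x(\delta_j)\le2J_x(\delta),\qquad
J_x(\lambda\delta_n)\le2\lambda\sum_{j>n}\omega_jV_x(\lambda\delta_j).
\end{equation}

We shall integrate functions $g$, with values in a normed space, such that
\begin{equation}\label{dom}
\osc(g;I)\le\omega(\osc(x;I))\quad\text{for every interval }I.
\end{equation}

\begin{lemma}\label{approx}
Assume (\ref{dom}). For each $\eta>0$ there is a path $\bar g$ with
$\|\bar g\|_\infty\le\|g\|_\infty$, $\|g-\bar g\|_\infty\le\omega(3\eta)$ and
$\Var(\bar g)\le\omega(3\eta)V_x(\eta)/\eta$.
\end{lemma}

\begin{proof}
Starting from the left, cut off intervals on which $x$ has oscillation exactly
$3\eta$, for as long as possible. By (V1) and (V2) there are at most
$V_x(\eta)/\eta$ of them. Interpolate $g$ linearly on each, and let $\bar g$ be
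constant on what remains.
\end{proof}

\begin{proposition}\label{int}
Let $x,y\in\cV_\omega$, and let $g$ be a matrix-valued function satisfying
(\ref{dom}) and $|g|\le N$. Then the Riemann--Stieltjes integral
$G_t=\int_0^tg\,dy$ exists, and $G\in\cV_\omega$. For $\delta>0$ and $\lambda\ge1$
set
\[
R=24\lambda J_y(\delta)+5\sum_{j\ge0}\omega_jV_x(\lambda\delta_j).
\]
Then
\begin{align}
\|G\|_\infty&\le N\big(V_y(\delta)+6\delta\big)+R,\label{Gsup}\\
V_G(3N\delta_n)&\le NV_y(\delta_n)+R,\qquad n\ge0.\label{GV}
\end{align}
If $x$ and $y$ oscillate by less than $\eta$ on each interval $I$ of a partition,
and $\tau_I\in I$, then
\begin{equation}\label{riem}
\sum_I\Big|\int_I(g_r-g_{\tau_I})\,dy_r\Big|\le72\big(J_x(\eta)+J_y(\eta)\big).
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $y$ has bounded variation. Fix $\theta>0$, and choose paths
$y^j$ with $\|y-y^j\|_\infty\le\delta_j$ and $\Var(y^j)\le V_y(\delta_j)+\theta$.
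Their variations are bounded, so $\int_0^tg\,dy^j\to G_t$. The differences
$e^j=y^{j+1}-y^j$ satisfy
\[
\|e^j\|_\infty\le\tfrac32\delta_j,\qquad\Var(e^j)\le2V_y(\delta_{j+1})+2\theta.
\]
Lemma \ref{approx} with $\eta=\lambda\delta_j$ provides $g^j$ such that
$|g^j|\le N$ and
\[
\|g-g^j\|_\infty\le3\lambda\omega_j,\qquad
\Var(g^j)\le3\omega_jV_x(\lambda\delta_j)/\delta_j.
\]
Integration by parts gives $\int_0^tg\,de^j=g^j_te^j_t-g^j_0e^j_0+a^j_t$, where
\[
a^j_t=\int_0^t(g-g^j)\,de^j-\int_0^t(dg^j)\,e^j.
\]
We have $\Var(a^j)\le6\lambda\omega_j(V_y(\delta_{j+1})+\theta)
+\frac92\omega_jV_x(\lambda\delta_j)$. Hence
$\sum_j\Var(a^j)\le R+12\lambda\omega(\delta)\theta$ by (\ref{sums}). Summing over
$j\ge n$,
\[
G_t=\int_0^tg\,dy^n+\sum_{j\ge n}a^j_t+E_t-E_0,\qquad
E=\sum_{j\ge n}g^je^j,\qquad\|E\|_\infty\le3N\delta_n.
\]
Letting $\theta\downarrow0$ proves (\ref{Gsup}) and (\ref{GV}).

Next apply (\ref{Gsup}) on $I$ to $g-g_{\tau_I}$, with
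$\delta=\max(\osc(x;I),\osc(y;I))$, $N=\omega(\delta)$ and $\lambda=1$. The term of
index $I$ in (\ref{riem}) is then at most
$6\delta\omega(\delta)+24(J_x+J_y)(\delta;I)$. By (V1), one of $V_x(\delta/4;I)$,
$V_y(\delta/4;I)$ is at least $\delta/2$, so
$\delta\omega(\delta)\le8(J_x+J_y)(\delta;I)$. Now (\ref{riem}) follows from (V2).

For general $y$, take polygonal interpolations $\bar y^n\to y$. Fix a tagged
partition as in the statement. By (V5), for large $n$ the Riemann sum for
$\bar y^n$ on $[0,t]$ is within $72(J_x+J_y)(\eta)$ of $\int_0^tg\,d\bar y^n$. As
$n\to\infty$ this sum converges, uniformly in $t$, to the Riemann sum for $y$.
Since $(J_x+J_y)(\eta)\to0$ as $\eta\to0$, the integral $G_t$ exists and is the
uniform limit of $\int_0^tg\,d\bar y^n$. The three inequalities pass to the limit
by (V4) and (V5). Finally, (\ref{GV}) and (\ref{sums}) show that $G\in\cV_\omega$.
\end{proof}

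\section{Growth of the solutions}

If $f$ has modulus $\omega$ and $y\in\cV_\omega$, a \emph{solution} is a path
$x\in\cV_\omega$ satisfying (\ref{eq}). For Lipschitz $f$ the relevant space is
$\cV$. It contains the H\"older paths of order $\beta>1/2$ (see (\ref{Vhol})
below), so the usual Young solutions are included.

For a positive continuous function $\mu$ on $\R^d$, let $d_\mu(u,v)$ be the
infimum of $\int|d\gamma|/\mu(\gamma)$ over the rectifiable curves $\gamma$ from
$u$ to $v$.

\begin{theorem}\label{main}
Let $x$ be a solution of (\ref{eq}) and let $\delta>0$.
\begin{description}
\item[(i)] Suppose that $|f|\le M$, that $|f(u)-f(v)|\le\omega(|u-v|)$, and that
$y\in\cV_\omega$. Then
\begin{equation}\label{bdd}
\sup_{t\le T}|x_t-x_0|\le M\big(V_y(\delta)+6\delta\big)
+200\int_0^\delta V_y(\varepsilon)\,d\omega(M\varepsilon).
\end{equation}
\item[(ii)] Suppose that $|f|\le\mu$, that $f$ and $\mu>0$ are Lipschitz with
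constant $A>0$, and that $y\in\cV$. Then, with $\Phi_\delta$ as in (\ref{Phi}),
\begin{equation}\label{lin}
\sup_{t\le T}d_\mu(x_0,x_t)\le\Phi_\delta(y).
\end{equation}
In particular, if $|f(u)|\le a_0+a_1|u|$ with $a_0>0$ and $0<a_1\le A$, then
\begin{equation}\label{gron}
a_0+a_1\sup_{t\le T}|x_t|\le(a_0+a_1|x_0|)\,e^{a_1\Phi_\delta(y)}.
\end{equation}
\end{description}
\end{theorem}

\begin{proof}
(i) Replacing $x$ by $x/M$ and $\omega$ by $\omega(M\cdot)/M$, we may take $M=1$.
Apply Proposition \ref{int} with $g=f(x)$, $N=1$ and $\lambda=3$, so that
$G=x-x_0$. Write $J=J_y(\delta)$ and $S=\sum_j\omega_jV_x(3\delta_j)$. Then
$R=72J+5S$, which is finite because $x\in\cV_\omega$. Multiplying (\ref{GV}) by
$\omega_n$ and summing gives $S\le2J+2\omega(\delta)R$. Hence
$R\le82J+10\omega(\delta)R$, and therefore
\begin{equation}\label{R}
R\le164J_y(\delta),\quad V_x(3\delta_n)\le V_y(\delta_n)+164J_y(\delta),
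\qquad\text{if }\omega(\delta)\le\tfrac1{20}.
\end{equation}
In this case (\ref{Gsup}) gives (\ref{bdd}). Otherwise we use instead a
$\delta'<\delta$ with $\omega(\delta')=1/20$, and note that
$V_y(\delta')\le20J_y(\delta')$. Observe that the bound on $|f|$ was needed only
along the path $x$.

(ii) Replacing $(y,f,\mu,\delta)$ by $(Ay,f/A,\mu/A,A\delta)$, we may take $A=1$.
We may also assume $\delta\le\delta_*=1/124$, because
$V_y(\delta_*)\le124\int_0^{\delta_*}V_y$. Put
$Q(I)=\int_0^\delta V_y(\varepsilon;I)\,d\varepsilon$ and $Q=Q([0,T])$. Choose $z$
with $\|y-z\|_\infty\le\delta$ and $\Var(z)\le V_y(\delta)+\delta$.

Let $t_0=0$. Let $t_{i+1}$ be the first $t>t_i$ with
$|x_t-x_{t_i}|=\mu(x_{t_i})/3$, or $T$ if there is none. This divides $[0,T]$ into
finitely many intervals. Fix one of them, $I=[t_i,t_{i+1}]$, and set
$M=\frac43\mu(x_{t_i})$. Then $M/2\le\mu(x)\le M$ on $I$, so (\ref{R}) holds on $I$
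for the path $x/M$ and the modulus $\omega(r)=r$.

Now apply (\ref{GV}) on $I$, with $n=0$, to the integral of $f(x)/M$ against
$y-z$. We have $V_{y-z}(\delta;I)=0$ and
$J_{y-z}(\delta;I)\le Q(I)+\delta\Var(z;I)$. Thus we can write, for $t\in I$,
\[
x_t=x_{t_i}+\int_{t_i}^tf(x)\,dz+b_t+e_t,
\]
where $|e|\le3M\delta$ and $\Var(b;I)\le M\big(164Q(I)+72\delta\Var(z;I)+\delta\big)$.

Join $x_{t_i}$ to $x_t$ by a segment, the rectifiable path $x-e$, and another
segment. Within distance $3M\delta$ of $x_r$ we have $\mu\ge(1-6\delta)\mu(x_r)$.
Since $|f|\le\mu$, it follows that
\begin{align*}
(1-6\delta)\,d_\mu(x_{t_i},x_t)&\le\Var(z;I)+\frac2M\big(\Var(b;I)+6M\delta\big)\\
&\le(1+144\delta)\Var(z;I)+328Q(I)+14\delta.
\end{align*}
Let $\Sigma=\sum_i\max_{t_i\le t\le t_{i+1}}d_\mu(x_{t_i},x_t)$, which dominates
the left side of (\ref{lin}). Every interval but the last contributes at least
$1/4$, so there are at most $4\Sigma+1$ intervals. Summing and using (V2),
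\[
(1-62\delta)\Sigma\le(1+144\delta)\big(V_y(\delta)+\delta\big)+328Q+14\delta.
\]
As $\delta V_y(\delta)\le Q$, this yields $\Sigma\le V_y(\delta)+k(\delta+Q)$, which
is (\ref{lin}). For $\mu(u)=a_0+a_1|u|$, the function $\log\mu$ is $a_1$-Lipschitz
with respect to $d_\mu$, and (\ref{gron}) follows.
\end{proof}

The restriction $a_1\le A$ loses nothing, since $|f(u)|\le|f(0)|+A|u|$. If $y$ has
bounded variation, letting $\delta\downarrow0$ gives the classical estimates with
their exact constants.

If $|y_t-y_s|\le K|t-s|^\beta$, interpolation with mesh $(\varepsilon/K)^{1/\beta}$,
constant on the last incomplete step, gives
\begin{equation}\label{Vhol}
V_y(\varepsilon)\le TK^{1/\beta}\varepsilon^{1-1/\beta}.
\end{equation}
Taking $\delta=\min(KT^\beta,1/A)$ we obtain, for $1/2<\beta\le1$,
\begin{equation}\label{hol}
\sup_{t\le T}d_\mu(x_0,x_t)\le k\Big(KT^\beta+
\frac{TA^{1/\beta-1}K^{1/\beta}}{2\beta-1}\Big).
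\end{equation}
This recovers the growth rates in both parts of \cite[Theorem 3.1]{HN}. The first
term, absent from the statement there, is needed when $f$ is constant.

We check next that the equation can be solved in this generality.

\begin{proposition}
Under the hypotheses of either part of Theorem \ref{main}, a solution exists. In
case (ii) it is unique if, for some modulus $\omega$, we have $y\in\cV_\omega$ and
$f$ has a derivative which admits a multiple of $\omega$ as modulus on every ball.
\end{proposition}

\begin{proof}
In case (i) let $M=1$. Let $y^n\to y$ be polygonal interpolations, and let $x^n$ be
corresponding solutions given by Peano's theorem. By (\ref{bdd}) and (V5),
$|x^n_t-x^n_s|\le6\eta+200J_y(\eta)$ whenever $\osc(y^n;[s,t])\le\eta$. So a
subsequence converges uniformly to a path $x$. By (\ref{R}) and (\ref{sums}),
$\sup_nJ_{x^n}(\eta)\to0$ as $\eta\to0$. Hence $x\in\cV_\omega$ by (V4). By
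(\ref{riem}), the integrals $\int f(x^n)\,dy^n$ are approximated by Riemann sums
uniformly in $n$, so $x$ solves (\ref{eq}). In case (ii), compose $f$ with the
projection onto a large ball centered at $0$. By (\ref{gron}) the resulting
solution stays inside the ball.

Let $x,\tilde x$ be two solutions in case (ii), and let $M$ bound $|f|$ along them.
By (\ref{R}) with the modulus $r\mapsto r$, the difference
$V_x(6M\varepsilon)-MV_y(\varepsilon)$ is bounded above for small $\varepsilon$. So
$x\in\cV_\omega$, and likewise $\tilde x\in\cV_\omega$. Put $e=x-\tilde x$ and
$\Gamma=\int_0^1f'(\tilde x+\theta e)\,d\theta$. Proposition \ref{int} shows that
the $\R^{d\times d}$-valued path $Y=\int\Gamma\,dy$ lies in $\cV_\omega\subset\cV$,
and (\ref{riem}) shows that $e_t=\int_0^t(dY)\,e$. Applying (\ref{gron}) to this
linear equation and letting $a_0\downarrow0$ gives $e=0$.
\end{proof}

\section{Optimality of the estimates}

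A \emph{gauge} on an interval $I_0$ is a nonnegative function $\rho$ of its
subintervals which is continuous in the endpoints, zero on points and increasing
under inclusion, and which satisfies $\rho([s,u])\le\rho([s,t])+\rho([t,u])$.
Examples are $\osc(y;I)$ and $\omega(|I|)$. Suppose that $D=\rho(I_0)>0$, and put
$r_n=2^{-n}D$.

We define nested partitions $\cP_n$, with $\cP_0=\{I_0\}$, such that
\[
r_n\le\rho(I)<2r_n\qquad\text{for }I\in\cP_n.
\]
Given $I\in\cP_n$, cut off from the left intervals of gauge exactly $r_{n+1}$ for
as long as possible, and attach the remainder to the last one. By subadditivity
$I$ has at least two children. All the children except the last two are called
\emph{free}.

We attach to each $I\in\cP_n$ a curve $\gamma_I$ on $[0,1]$ with Lipschitz constant
at most $r_n/16$. The curve $\gamma_{I_0}$ is arbitrary. Each free child of $I$
receives an arbitrary closed curve based at $\gamma_I(0)$. The last two children
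receive the halves $t\mapsto\gamma_I(t/2)$ and $t\mapsto\gamma_I((1+t)/2)$. Let
$w^n$ be the path which runs through $\gamma_I$ on each $I\in\cP_n$.

\begin{lemma}\label{fold}
The paths $w^n$ converge uniformly to a path $w$ with $\osc(w;I)\le\rho(I)$ for
every interval $I$. For a suitable choice of real-valued curves, also
$\osc(w;I)\ge\rho(I)/256$ for every $I$.
\end{lemma}

\begin{proof}
If $I\in\cP_n$ and $j\ge n$, then $w^j(I)$ contains the image of $\gamma_I$ and lies
within $\sum_{i\ge n}r_i/16=r_n/8$ of $\gamma_I(0)$. So the limit $w$ exists and has
the same two properties. An interval $I$ with $\rho(I)<r_n$ contains no member of
$\cP_n$. It is therefore covered by two adjacent members, and
$\osc(w;I)\le r_n/2$. Taking $n$ as large as possible gives the upper bound; the
cases $\rho(I)=0$ and $\rho(I)=D$ are immediate.

For the lower bound, let $\gamma_{I_0}$ be a segment traversed at maximal speed.
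Let each closed curve go out and back at maximal speed. Then the image of every
$\gamma_I$, $I\in\cP_n$, has length at least $r_n/32$. An interval $I$ with
$4r_n\le\rho(I)<8r_n$ cannot be covered by two adjacent members of $\cP_n$, so it
contains one. Thus $\osc(w;I)\ge r_n/32\ge\rho(I)/256$.
\end{proof}

For a path $y$ on $[0,T]$, let $\cD(y)$ be the set of paths $w$ of bounded
variation, in any dimension, with $\osc(w;I)\le\osc(y;I)$ for all $I$. We write
$a\asymp b$ if $k^{-1}b\le a\le kb$, the value $\infty$ being allowed.

\begin{theorem}\label{opt}
Let $y$ be any continuous path and let $D=\osc(y)$. The suprema below are taken
over $t\le T$, over $w\in\cD(y)$, over the indicated coefficients $f$, and over the
solutions of $dx=f(x)\,dw$, $x_0=0$.
\begin{description}
\item[(i)] Let $\omega\le2M$ be a modulus. For $f$ bounded by $M$ with modulus
$\omega$,
\[
\sup|x_t|\asymp MD+\int_0^\infty V_y(\varepsilon)\,d\omega(M\varepsilon).
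\]
\item[(ii)] Let $\mu(u)=a_0+a_1|u|$ with $a_0,A>0$ and $0\le a_1\le A$. For
$|f|\le\mu$ with Lipschitz constant $A$,
\[
\sup d_\mu(0,x_t)\asymp D+A\int_0^{1/A}V_y(\varepsilon)\,d\varepsilon.
\]
\end{description}
The lower bounds hold already when $w$ and $x$ take values in $\R^2$.
\end{theorem}

\begin{proof}
We may assume $D>0$. Lemma \ref{approx} with the modulus $r\mapsto r$ gives
$V_w(3\varepsilon)\le3V_y(\varepsilon)$ for $w\in\cD(y)$. The upper bounds follow
from Theorem \ref{main}, with $\delta=D$ in (i) and $\delta=\min(D,1/A)$ in (ii).

For the lower bounds we rescale so that $M=1$ in (i) and $A=a_0=1$ in (ii). In case
(i) put $\mu=1$, and in case (ii) put $\omega(r)=\min(r,1)$. We must show that the
supremum is at least $k^{-1}(D+\int_0^\infty V_y\,d\omega)$. We use the construction
above with the gauge $\osc(y;\cdot)$.

If $\gamma_{I_0}$ is a segment of length $D/16$ and all closed curves are constant,
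then $w$ moves monotonically along this segment. With $f=\mu\cdot\mathrm{Id}$ we get
$d_\mu(0,x_T)=D/16$. This accounts for the term $D$.

Let $p_n$ be the number of intervals in $\cP_n$, and $e_n$ the number of free ones.
Since $p_n=2p_{n-1}+e_n$, we have $p_nr_n=D+\sum_{1\le j\le n}e_jr_j$. Interpolation
along $\cP_n$ shows that $V_y(2r_n)\le2p_nr_n$. For $\varepsilon<D$, choose $n$ with
$2r_n\le\varepsilon<4r_n$ to get
$V_y(\varepsilon)\le2D+2\sum_je_jr_j\mathbf{1}_{\{\varepsilon<4r_j\}}$. As
$\omega\le2$,
\begin{equation}\label{count}
\int_0^\infty V_y\,d\omega\le4D+8\sum_{n\ge1}e_nr_n\omega(r_n).
\end{equation}

Lemma \ref{fold}, applied to the gauge $\omega(|I|)$ on $[-D,D]$, gives a real
function $\varphi$ with $\varphi(0)=0$ and
\[
\omega(|I|)/256\le\osc(\varphi;I)\le\omega(|I|),\qquad I\subset[-D,D].
\]
Extend it by constants outside $[-D,D]$.

Fix $L\ge1$. We choose curves in the plane with coordinates $(z,v)$. Let
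$\gamma_{I_0}\equiv0$, so that all curves stay within $D/8$ of the origin. Free
intervals of level $n>L$ receive constant curves. Consider a free interval of level
$n\le L$ with base point $(z_0,v_0)$, and put $\ell=r_n/64$. Let $\alpha\le\alpha'$
be points at which $\varphi$ takes its two extreme values on $[z_0,z_0+\ell]$. The
curve goes horizontally to $(\alpha,v_0)$, around the rectangle
$[\alpha,\alpha']\times[v_0,v_0+\ell]$, and back. Its length is at most
$4\ell=r_n/16$. With the appropriate orientation,
\[
\oint\varphi(z)\,dv\ge\ell\,\omega(\ell)/256\ge2^{-20}r_n\omega(r_n).
\]
The paths $w^n$, $n\ge L$, are parametrizations of one rectifiable curve. Hence
their limit $w=(z,v)$ belongs to $\cD(y)$, and
\begin{equation}\label{area}
\int_0^T\varphi(z)\,dv\ge2^{-20}\sum_{n=1}^Le_nr_n\omega(r_n).
\end{equation}
By (\ref{count}) and (\ref{area}), and since $L$ is arbitrary, it remains to find
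equations for which $d_\mu(0,x_T)\ge k^{-1}\int_0^T\varphi(z)\,dv$.

In case (i) take $f(u)=\mathrm{diag}(1,\varphi(u_1)/2)$. Then
$x_t=(z_t,\frac12\int_0^t\varphi(z)\,dv)$, as required.

In case (ii) use the driver $(\zeta,v)$ with $\zeta=\varphi(z)$. It belongs to
$\cD(y)$, and $|\zeta|\le1$. Let $\nu(s)=(1+a_1^2s^2)^{1/2}$, and let $q(u)$ be the
point of $[-1,1]$ nearest to $u_2/\nu(u_1)$. Let $f$ have the columns
\[
c\,\nu(u_1)\,(0,1)\qquad\text{and}\qquad c\,\nu(u_1)\,\big(q(u),\ \nu'(u_1)q(u)^2\big).
\]
We have $|\nu'|\le1$, $|\nu\nu''|\le1$ and $\nu|\nabla q|\le2$. So, for a small
universal $c\in(0,1]$, $f$ is $1$-Lipschitz and $|f|\le\mu$. Define $h$ by
$h'=\nu(h)$, $h(0)=0$, and put $\psi_t=c^2\int_0^t\zeta\,dv$. The chain rule shows
that the solution is
\[
x_t=\big(h(\psi_t),\ c\,\zeta_t\,\nu(h(\psi_t))\big).
\]
Therefore $d_\mu(0,x_T)\ge\int_0^{h(\psi_T)}ds/(\sqrt2\,\nu(s))=\psi_T/\sqrt2$.
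\end{proof}

One cannot replace $\cD(y)$ by the single driver $y$. Indeed, if $y$ is real-valued
and $f$ is smooth and bounded, then $|x_t-x_0|\le\|f\|_\infty|y_t-y_0|$, whatever
the size of $V_y$.

\begin{corollary}
Let $\varpi$ be a modulus. Consider all drivers of bounded variation with modulus
$\varpi$, and all $1$-Lipschitz coefficients with $|f|\le1$. Then
$\sup_{t\le T}|x_t-x_0|$ is uniformly bounded if and only if
$\int_0^1\varpi(h)^2h^{-2}\,dh<\infty$.
\end{corollary}

\begin{proof}
Lemma \ref{fold} gives $y$ with $\varpi(|I|)/256\le\osc(y;I)\le\varpi(|I|)$. The
class of drivers lies between $\cD(y)$ and $\cD(256y)$, so by Theorem \ref{opt} the
criterion is $y\in\cV$. Interpolation gives $V_y(\varpi(h))\le T\varpi(h)/h$, while
(V1) and (V2) give $V_y(\varpi(h)/768)\ge\lfloor T/h\rfloor\varpi(h)/768$. Thus
$y\in\cV$ if and only if $\int_0^1h^{-1}\,d(\varpi^2)<\infty$. By Fubini's theorem
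this is the stated condition.
\end{proof}

We now turn to the constant in (\ref{hol}). For $1/2<\beta\le1$ put
\[
\kappa=\frac1{\pi(2\beta-1)}.
\]
The next lemma rests on the classical duality in the Sobolev space $H^{1/2}$.

\begin{lemma}\label{young}
Suppose that $|y_t-y_s|\le|t-s|^\beta$ and $|g_t-g_s|\le|t-s|^\beta+b|t-s|$ on
$[0,1]$, where $b\ge0$. Then
\[
\Big|\int_0^1(g-g_0)\,dy\Big|\le\kappa+k(1+b)^2.
\]
\end{lemma}

\begin{proof}
Pairing with a unit vector, we may assume that $g$ takes values in $\R^m$ and the
product is the scalar product. Subtract from $g$ and $y$ their linear interpolants
between $0$ and $1$. This changes the integral by at most $k(1+b)$. Extend the
resulting functions $\tilde g,\tilde y$ with period $1$. For a periodic function
$u$, Parseval's identity gives
\[
\|u\|_*^2:=\sum_{n\in\mathbb{Z}}2\pi|n|\,|\hat u_n|^2
=\frac1\pi\int_0^\infty\int_0^1|u_{t+h}-u_t|^2\,dt\,\frac{dh}{h^2}.
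\]
Moreover $|\int_0^1\langle\tilde g,d\tilde y\rangle|\le\|\tilde g\|_*\|\tilde y\|_*$.
This is the Cauchy--Schwarz inequality for trigonometric polynomials, and it
extends through Fej\'er means, which converge in every H\"older norm of order less
than $\beta$.

For $h\le1$ we have $|\tilde g_{t+h}-\tilde g_t|\le h^\beta+(1+2b)h$ if $t\le1-h$,
and twice this bound otherwise. Hence the inner integral is at most
$h^{2\beta}+k(1+b)^2h^{1+\beta}$. For $h>1$ it is at most $k(1+b)^2$. So
$\|\tilde g\|_*^2\le\kappa+k(1+b)^2$, and the same bound holds for $\tilde y$.
\end{proof}

\begin{theorem}\label{const}
Under the hypotheses of Theorem \ref{main}(ii), if $|y_t-y_s|\le K|t-s|^\beta$, then
\begin{equation}\label{sharp}
\sup_{t\le T}d_\mu(x_0,x_t)\le kKT^\beta
+\big(\kappa+k\kappa^{2/3}\big)\,TA^{1/\beta-1}K^{1/\beta}.
\end{equation}
Conversely, let $\kappa\ge10$ and $\kappa'=\kappa-\log\kappa-3$. There is a smooth
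driver on $[0,\infty)$, in a dimension depending on $\beta$, with
$|y_t-y_s|\le|t-s|^\beta$ and the following properties.
\begin{description}
\item[(i)] For some bounded $1$-Lipschitz $f\ne0$ and some $x_0$, we have
$|x_T-x_0|\ge\kappa'T\|f\|_\infty$ for all $T$.
\item[(ii)] For some linear $f$ with $|f(u)|\le|u|$ and some $x_0\ne0$, we have
$|x_T|\ge|x_0|e^{\kappa'T}$ for all $T$.
\end{description}
\end{theorem}

\begin{proof}
Rescaling the driver and time, we take $A=K=1$. By (\ref{hol}) we may assume that
$\kappa$ exceeds a large universal constant. On an interval $[s,s+h]$ where
$|f(x)|\le M$, the estimates (\ref{bdd}), with $\delta=h^\beta$, and (\ref{Vhol})
give
\[
|x_{s+h}-x_s|\le kM(h^\beta+\kappa h^{2\beta}).
\]
We claim that the coefficient of $h^\beta$ can be taken to be $M$. If
$\kappa h^\beta>1$ this is clear. If $\kappa h^\beta\le1$, then $f(x)$ has
$\beta$-H\"older seminorm at most $kM$ on the interval, and the claim follows from
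Lemma \ref{young} with $b=0$. Thus
\begin{equation}\label{crude}
|x_{s+h}-x_s|\le M(h^\beta+k\kappa h),\qquad h\le1.
\end{equation}

Define $\Delta$ by $\Delta^{1-\beta}=\kappa^{-2/3}$, so that
$\Delta\le\kappa^{-4/3}$. Let $I=[s,s+h]$ with $h\le\Delta$, and let
$M=\max_I\mu(x)$. By (\ref{crude}), the function $r\mapsto f(x_{s+hr})/(Mh^\beta)$
satisfies the hypothesis of Lemma \ref{young} with $b=k\kappa^{1/3}$. Hence
\[
|x_{s+h}-x_s|\le M\big(h^\beta+(\kappa+k\kappa^{2/3})h\big).
\]
Also $\osc(x;I)\le kM\kappa^{-1/3}$ by (\ref{crude}). So
$\mu\ge M(1-k\kappa^{-1/3})$ on the segment from $x_s$ to $x_{s+h}$, and
\[
d_\mu(x_s,x_{s+h})\le2h^\beta+(\kappa+k\kappa^{2/3})h.
\]
Divide $[0,t]$ into intervals of length $\Delta$ and one shorter interval. Since
$\Delta^\beta=\kappa^{2/3}\Delta$, summation gives (\ref{sharp}).

For the converse we start from the identity
\[
h^{2\beta}=\int_0^\infty2(1-\cos\xi h)\,\Lambda(d\xi),\qquad
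\Lambda(d\xi)=\frac{\Gamma(1+2\beta)\sin\pi\beta}{\pi}\,\xi^{-1-2\beta}\,d\xi.
\]
Since $\Gamma(1+2\beta)\ge1$ and $\sin\pi\beta=\cos\frac1{2\kappa}$,
\[
\int_{\kappa^2}^\infty\xi\,\Lambda(d\xi)\ge
\kappa\cos\Big(\frac1{2\kappa}\Big)\exp\Big(-\frac{2\log\kappa}{\pi\kappa}\Big)
>\kappa-\log\kappa-1.
\]
The functions $\xi\mapsto(1-\cos\xi h)/h^{2\beta}$, $h>0$, are uniformly Lipschitz
on bounded intervals. We may therefore restrict $\Lambda$ to a long interval
$[\kappa^2,L]$, approximate it by an atomic measure, and reduce the weights. This
yields finitely many $c_j>0$ and $\xi_j\ge\kappa^2$ with
\[
\sum_j2c_j^2(1-\cos\xi_jh)\le h^{2\beta}\quad(h>0),\qquad
\sum_jc_j^2\xi_j=S:=\kappa'+1.
\]
Let $y_t=(c_je^{i\xi_jt})_j$, regarded as a path in a real Euclidean space. Then
$|y_t-y_s|\le|t-s|^\beta$, $\langle iy_t,\dot y_t\rangle=S$, and
$|y_t|^2=\sum c_j^2\le1/\kappa$. We write $x=(u,v)$, with $u$ in the same space as
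$y$ and $v\in\R$.

For (i), let $P$ be the projection onto the ball of radius $|y_0|$, and consider
\[
du=dy,\qquad dv=\langle iPu,dy\rangle,\qquad u_0=y_0.
\]
The coefficient is $1$-Lipschitz and bounded by $(1+1/\kappa)^{1/2}$. We have
$v_T-v_0=ST$, and $S(1+1/\kappa)^{-1/2}\ge\kappa'$.

For (ii), consider the linear equation
\[
du=v\,dy,\qquad dv=\langle iu,dy\rangle,
\]
whose coefficient has operator norm $|x|$. It is solved by
\[
v_t=e^{\lambda t},\qquad
u_t=e^{\lambda t}\Big(\frac{i\xi_j}{\lambda+i\xi_j}\,c_je^{i\xi_jt}\Big)_j,
\]
where $\lambda$ is the positive root of
$\lambda=\sum_jc_j^2\xi_j^3/(\lambda^2+\xi_j^2)$. Clearly $\lambda\le S$, and so
$\lambda\ge S/(1+S^2\kappa^{-4})\ge\kappa'$. Finally $|x_t|=|x_0|e^{\lambda t}$.
\end{proof}

\section{Application to fractional Brownian motion}

Let $B$ be a standard $m$-dimensional fractional Brownian motion with Hurst
parameter $H\in(1/2,1)$. Consider the pathwise equation
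\begin{equation}\label{sde}
X_t=X_0+\int_0^t\sigma(X_s)\,dB_s,
\end{equation}
where $X_0$ is deterministic and $\sigma$ is Lipschitz with constant $A>0$.
Uniqueness plays no role: the statements below hold for every measurable choice of
solution. We denote by $C$ a constant depending only on $m$.

We use Borell's inequality \cite{Bo} in the following form. If $F$ is a measurable
set with $P(B\in F)\ge1/2$, and $U$ is the unit ball of the Cameron--Martin space,
then $P(B\notin F+rU)\le e^{-r^2/2}$ for all $r>0$.

\begin{theorem}\label{tail}
Let $|\sigma|\le\mu$, where $\mu>0$ is Lipschitz with constant $A$. Let
$0<\delta\le1/A$ and $r>0$. With probability at least $1-e^{-r^2/2}$,
\[
\sup_{t\le T}d_\mu(X_0,X_t)\le(1+kA\delta)\,T^Hr
+C\Big(\delta+\frac{T\delta^{1-1/H}}{2H-1}\Big).
\]
\end{theorem}

\begin{proof}
Cover $[0,T]$ by $\lceil T\varepsilon^{-1/H}\rceil$ intervals of length
$\varepsilon^{1/H}$. On each of them the increments of $B$ are, after a change of
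time, $\varepsilon$ times those of a fractional Brownian motion on $[0,1]$. Let
$\xi$ be the $\frac13$-H\"older seminorm of the latter. Kolmogorov's criterion gives
$E\xi^3\le C$, uniformly in $H$. Interpolation on $\lceil\xi^3\rceil$ equal
subintervals approximates $B$ within $\varepsilon$ by a path of length at most
$\varepsilon(1+\xi^3)$. Consequently
$EV_B(\varepsilon)\le C(T\varepsilon^{1-1/H}+\varepsilon)$, and
\[
E\,\Phi_\delta(B)\le C\Big(\delta+\frac{T\delta^{1-1/H}}{2H-1}\Big).
\]

Let $h\in U$. For any partition $\{t_i\}$ and any unit vectors $u_i$,
\[
\sum_i\langle u_i,h_{t_{i+1}}-h_{t_i}\rangle\le
\Big\|\sum_i\langle u_i,B_{t_{i+1}}-B_{t_i}\rangle\Big\|_{L^2}\le T^H,
\]
because the increments of each component of $B$ are positively correlated. Thus
$\Var(h)\le T^H$, and (V3) gives
\[
\Phi_\delta(y+rh)\le\Phi_\delta(y)+(1+kA\delta)T^Hr.
\]
Apply Borell's inequality to $F=\{y:\Phi_\delta(y)\le2E\,\Phi_\delta(B)\}$, and use
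(\ref{lin}).
\end{proof}

\begin{corollary}
Let $X^*=\sup_{t\le T}|X_t|$, where $X$ solves (\ref{sde}).
\begin{description}
\item[(i)] If $|\sigma|\le M$, then $E\exp\big(\lambda(X^*)^2\big)<\infty$ for all
$\lambda<1/(2M^2T^{2H})$.
\item[(ii)] If $|\sigma(u)|\le a_0+a_1|u|$ with $a_0,a_1>0$, then
$E\exp\big(\lambda\log^2(1+X^*)\big)<\infty$ for all $\lambda<1/(2a_1^2T^{2H})$.
\end{description}
Neither threshold depends on $A$, and both statements can fail at the threshold.
\end{corollary}

\begin{proof}
Increase $A$ if necessary so that $a_1\le A$. Apply Theorem \ref{tail} with $\mu=M$
or $\mu(u)=a_0+a_1|u|$, taking $\delta$ small in terms of $\lambda$. For the last
assertion let $d=m=1$. The solutions $X=MB$ and $X=e^{a_1B}$, which correspond to
$\sigma=M$ and $\sigma(u)=a_1u$, give infinite expectations at the respective
thresholds.
\end{proof}

\end{document}
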